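\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
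\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Nowhere vanishing $1$-forms on varieties birational to conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Church proved that a smooth projective variety with a good minimal model and $g$ pointwise linearly independent $1$-forms splits off an abelian variety of dimension at least $g$, birationally and after an \'etale cover. For a uniruled variety, his theorem describes only the base of the MRC fibration. We prove the splitting for the variety itself, in every dimension, when the fibers of the MRC fibration are curves. We extend the birational triviality theorem conjectured by Meng and Popa to the same class. The main step is a refinement of the Popa--Schnell theorem which detects the ramification divisor of a conic bundle on an arbitrary smooth projective model of its total space.
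\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Popa and Schnell \cite{PS14}, a smooth projective variety $X$ with $g$ pointwise linearly independent holomorphic $1$-forms satisfies $\kappa(X) \le \dim X - g$. Church \cite[Theorem~3.6]{Chu24} found the geometric reason. If $X$ has a good minimal model, then it is birational to a smooth isotrivial fibration $Z \times^G B' \to B$ over an abelian variety of dimension at least $g$, where $B' \to B$ is an isogeny with kernel $G$. In particular, a finite \'etale cover of $X$ is birational to a product with $B'$. Hao, Wang and Zhang \cite{HWZ24} gave another proof, and Pietig \cite{Pie26} proved a K\"ahler analog. According to recent preprints of OpenAI and of Hu, Ji and Liu (see \cite[Theorem~1.1]{HJL26}), every non-uniruled projective variety has a good minimal model.

These results exclude uniruled varieties. Hao and Schreieder, who classified threefolds with a nowhere vanishing $1$-form, conjectured that any smooth projective variety with such a form is birational to a smooth fibration over a positive-dimensional abelian variety \cite[Conjecture~1.7]{HS21}. For uniruled $X$, Church \cite[Theorem~5.1]{Chu24} obtains the structure above for the base $Y$ of the maximal rationally connected (MRC) fibration $X \rat Y$. He points out that passing from $Y$ to $X$ requires control of the bad reduction of this fibration, which his method does not provide.

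We obtain this control when the fibers are curves. The generic fiber is then a conic over $\CC(Y)$, with Brauer class $\alpha$. For a smooth projective model $Y$, the \emph{ramification divisor} $\Delta \subset Y$ is the sum of the prime divisors along which $\alpha$ has nonzero residue. If $X \rat Y$ is birational, we put $\Delta = 0$.

\begin{Lthm}\label{thm:A}
Let $X$ be a smooth projective variety whose MRC fibration $X \rat Y$ has fibers of dimension at most one, and assume that $Y$ admits a good minimal model. Let $f : X \to A$ be a morphism to an abelian variety, and suppose that $f^*\omega_1, \dots, f^*\omega_g$ are pointwise linearly independent for some $\omega_i \in H^0(A, \Omega_A^1)$. Then there are a quotient $A \to B$ with connected kernel and $\dim B \ge g$, and an isogeny $B' \to B$ with kernel $G$, such that:
\begin{enumerate}
\item $Y$ is birational over $B$ to $Z \times^G B'$, and the ramification divisor on this model is invariant under $B'$;
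\item $X \times_B B'$ is birational over $B'$ to $F \times B'$, where $F$ is a general fiber of $X \to B$;
\item for some $n \ge 0$, the variety $X \times \PP^n$ is birational over $B$ to $Z' \times^G B'$.
\end{enumerate}
Here $Z$ and $Z'$ are smooth and projective, possibly disconnected, and carry actions of $G$.
\end{Lthm}

When the fibers are points, this is Church's theorem. When they are curves, (2) and (3) show that the conclusion of the Hao--Schreieder conjecture holds after a finite \'etale cover, and also up to stable birational equivalence. Church's conclusion does not carry over word for word: one cannot take $n = 0$ in (3), even for a smooth $\PP^1$-fibration over an abelian surface (Example~\ref{ex:brauer}).

Church also proved a conjecture of Meng and Popa \cite[Conjecture~C]{MP21} for fibers admitting a good minimal model \cite[Theorem~4.2]{Chu24}. Our second result allows uniruled fibers.

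\begin{Lthm}\label{thm:B}
Let $X$ be as in the first sentence of Theorem~\ref{thm:A}. Let $f : X \to A$ be an algebraic fiber space over an abelian variety, with general fiber $F$, which is smooth over the complement of a closed subset of codimension at least two. Then there is an isogeny $A' \to A$ such that $X \times_A A'$ is birational over $A'$ to $F \times A'$.
\end{Lthm}

Theorem~\ref{thm:A} rests on the following statement, which needs no minimal model.

\begin{Lthm}\label{thm:C}
Let $X \rat Y$ be an MRC fibration with one-dimensional fibers, where $X$ and $Y$ are smooth and projective and $\kappa(Y) \ge 0$. If a holomorphic $1$-form on $Y$ restricts to zero on the general fiber of the Iitaka fibration of $K_Y + \Delta$, then its pullback to $X$ has a zero. If $X$ has $g$ pointwise linearly independent $1$-forms, then
\[ \kappa(Y, K_Y + \Delta) \le \dim Y - g. \]
\end{Lthm}

With $K_Y$ in place of $K_Y + \Delta$, this follows from \cite[\S5]{Chu24}. The difficulty with $\Delta$ is that a form on $Y$ with poles along $\Delta$ still has poles on $X$. Moreover, the hypothesis on $1$-forms is not birationally invariant, so we cannot replace $X$ by a standard conic bundle.

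Instead, we use a polarization of $X$ to assign a center of mass to each degeneration of the conics. At a center lying over $\Delta$, the pullback of a top form of $Y$ must vanish (Proposition~\ref{prop:center}). A small fractional pole along $\Delta$ therefore survives only on trees of rational curves attached to the center, and such poles do not change cohomology (Proposition~\ref{prop:model}). We then compare Koszul complexes on branched covers, following the strategy of \cite{PS14}, \cite{Vil22} and \cite[\S5]{Chu24}. The polarization is essential: Theorem~\ref{thm:C} fails for Moishezon threefolds (Example~\ref{ex:moishezon}).

We do not treat MRC fibers of dimension at least two. For one-dimensional fibers, we do not decide whether $X$ itself, without an \'etale cover or a factor $\PP^n$, always has a model that is smooth over a positive-dimensional abelian variety. Our proofs do not use the preprints on good minimal models. Granting them, the hypothesis on $Y$ is automatic, because $Y$ is not uniruled \cite{GHS03}.

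\medskip
\noindent\textbf{Conventions.} The ground field is $\CC$. A \emph{good minimal model} is a projective $\QQ$-factorial terminal birational model with semiample canonical divisor. An \emph{alteration} is a generically finite surjective morphism from a smooth projective variety. If a finite subgroup $G$ of an abelian variety $B'$ acts on $Z$, then $Z \times^G B'$ is the quotient of $Z \times B'$ by $\gamma(z,b) = (\gamma z, b - \gamma)$. It is a fiber bundle over $B'/G$ on which $B'$ acts. A \emph{subbundle} has locally free quotient. We refer to \cite{FP97} for stable maps and to \cite{CS21} for Brauer groups.

\section{Degenerations of the Conics}\label{sec:conics}

In this section $X$ and $Y$ are smooth projective varieties of dimensions $k+1$ and $k \ge 1$. We are given a rational map $\varphi : X \rat Y$ which restricts to a smooth proper morphism $X^\circ \to Y^\circ$ of dense open subsets, with fibers $\PP^1$.

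The map $\varphi$ is defined in codimension one. So the pullback of $K_Y$ extends to a line bundle $L$ on $X$, and the pullback of $\Delta$ extends to an effective divisor $D$. Pullback of forms extends to a morphism
\[ s : L \to \Omega_X^k. \]
Let $\Sigma \subset X$ be its zero scheme, and put $X^\flat = X \setminus \Sigma$. Since $\Omega_X^k \cong T_X \otimes K_X$, the morphism $s$ defines a regular foliation by curves on $X^\flat$. The fibers of $X^\circ \to Y^\circ$ are leaves.

\subsection{The Center of a Limit Curve}

Fix an ample divisor $H$ on $X$. Degrees of curves are taken with respect to $H$, and $d$ denotes the degree of a fiber of $X^\circ \to Y^\circ$.

\begin{defn}
A \emph{limit curve} is a genus zero stable map $e : C \to X$, without marked points, lying in the closure of the locus of fibers of $X^\circ \to Y^\circ$. A \emph{branch} at an irreducible component $\Gamma \subset C$ is a connected component of the closure of $C \setminus \Gamma$. We call $\Gamma$ \emph{central} if every branch at $\Gamma$ has degree less than $d/2$. A node cuts $C$ into two \emph{sides}, and it is \emph{balanced} if both have degree $d/2$.
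\end{defn}

The first lemma is the classical description of the centroid of a weighted tree.

\begin{lemma}\label{lem:tree}
A limit curve has either one balanced node and no central component, or one central component and no balanced node. Call this node or component the \emph{center}. At every unbalanced node, the side of smaller degree is the side away from the center.
\end{lemma}

\begin{proof}
Suppose that $q$ is a balanced node and $q'$ is another node. Cutting at both leaves three pieces. The middle piece has positive degree, since by stability a contracted connected subcurve meets the rest of the curve in at least three points. So the side of $q'$ away from $q$ has degree less than $d/2$. Every component has a branch containing a side of $q$, so none is central.

If no node is balanced, orient each edge of the dual tree toward its side of larger degree. The central components are the sinks, and a sink exists. For any edge, the side away from a given sink lies in a branch at that sink. So all edges point toward the sink, which is therefore unique.
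\end{proof}

\begin{lemma}\label{lem:flowbox}
Let $e : C \to X$ be a limit curve and let $p \in C$ satisfy $e(p) \in X^\flat$. Then $p$ is a smooth point of $C$, and $e$ maps a neighborhood of $p$ isomorphically onto an open subset of a leaf.
\end{lemma}

\begin{proof}
Choose analytic coordinates $(y,z) \in \CC^k \times \CC$ centered at $e(p)$ in which the foliation is $y = \text{const}$. Let $K$ be the connected component of $e^{-1}(e(p))$ containing $p$. A small neighborhood $U_0$ of $K$ in $C$ is the union of $K$ and $j$ discs on which $e$ is nonconstant. Here $j = 1$ if $K$ is a smooth point, $j = 2$ if $K$ is a node, and $j \ge 3$ otherwise.

Deform $C$ to fibers $C_t$ of $X^\circ \to Y^\circ$. Then $U_0$ deforms to a connected open set $U_t \subset C_t$ mapping into the chart. For $t \ne 0$, the function $y$ is constant on $U_t$, and $z$ is injective on $U_t$ because $C_t$ is embedded in $X$. Hence $y$ is constant on $U_0$, and $z$ has finite vanishing orders $\nu_1, \dots, \nu_j \ge 1$ on the discs. For small general $c$, the equation $z = c$ has $\sum \nu_i$ simple solutions near $K$, at smooth points of $U_0$. They persist on $U_t$. Thus $j = \nu_1 = 1$.
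\end{proof}

Many limit curves may pass through a point of $X^\flat$, but they all agree on whether the point is central.

\begin{lemma}\label{lem:constant}
There is a Zariski open subset $X^c \subset X^\flat$ with the following property. For every limit curve $e : C \to X$ and every $p \in e^{-1}(X^\flat)$, the component containing $p$ is central if and only if $e(p) \in X^c$.
\end{lemma}

\begin{proof}
In the projective coarse moduli space of one-pointed stable maps, let $\cM$ be the closure of the locus of pointed fibers of $X^\circ \to Y^\circ$. The evaluation map $\ev : \cM \to X$ is birational, so its fibers are connected. By Lemma~\ref{lem:flowbox}, the points of $\ev^{-1}(X^\flat)$ are exactly the pairs $(C,p)$ in the statement. The marked component fails to be central if and only if some node has an unmarked side of degree at least $d/2$. This is a closed condition. As $\ev$ is proper, it suffices to prove that the condition is constant on $\ev^{-1}(x)$ for each $x \in X^\flat$.

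Let $\Lambda$ be the leaf through $x$. For $(C,p) \in \ev^{-1}(x)$ with marked component $\Gamma$, put $\Gamma^\flat = \Gamma \cap e^{-1}(X^\flat)$. Its image is closed in $X^\flat$, and it is open in $\Lambda$ by Lemma~\ref{lem:flowbox}. So the image is $\Lambda$, and $\Lambda$ is a smooth algebraic curve, closed in $X^\flat$.

Any two points of $\ev^{-1}(x)$ are joined by a chain of curves. We may therefore consider a family $\cD \to S$ of such pointed maps over a smooth connected curve, with marked components $\Gamma_t$. Let $\cD'$ be the irreducible component of $\cD$ containing the marked section. Its general fiber is $\Gamma_t$, so it maps into the closure of $\Lambda$. By Lemma~\ref{lem:flowbox}, the proper map
\[ \cD' \cap e^{-1}(X^\flat) \longrightarrow \Lambda \times S \]
is \'etale. Over a small disc $S' \subset S$, its source is therefore a product $\Gamma^\flat \times S'$, with $e$ independent of the second factor. In particular every fiber is connected, and so equals $\Gamma_t^\flat$.

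The curve $\Gamma^\flat$ is $\PP^1$ with finitely many punctures, and each branch at $\Gamma_t$ is attached at a puncture. Fix a puncture and a small loop $\gamma$ around it. The loop $\gamma \times \{t\}$ cuts $\cD_t$ into two pieces. Measure area with a K\"ahler form in the class $c_1(H)$. The area of the piece containing the puncture is continuous in $t$. It equals the area of the punctured disc, which is constant, plus the degree of the branch attached there (zero if there is none). This degree is an integer, hence constant. So centrality of $\Gamma_t$ is independent of $t$.
\end{proof}

\begin{prop}\label{prop:center}
Let $p$ be a point of the center of a limit curve $e : C \to X$. If $e(p) \in D$, then $e(p) \in \Sigma$.
\end{prop}

\begin{proof}
Nodes map to $\Sigma$ by Lemma~\ref{lem:flowbox}, so we must show that $X^c \cap D$ is empty. Otherwise $X^c$ contains the generic point of a component $D_1$ of $D$. The map $\varphi$ is defined and smooth at that point. Hence $D_1$ dominates a component $\Delta_1$ of $\Delta$, with multiplicity one.

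Sending a point to its fiber gives a rational map $\mu$ from $Y$ to the coarse moduli space of unpointed stable maps. It is defined at a general point $y \in \Delta_1$. Suppose that $\varphi$ is defined at $x \in D_1 \cap X^c$ and that $\varphi(x) = y$. By continuity, every point of $\ev^{-1}(x)$ has underlying limit curve $\mu(y)$. So $x$ lies on the image of the central component of $\mu(y)$, which is unique by Lemma~\ref{lem:tree}. The general fiber of $D_1 \rat \Delta_1$ is therefore irreducible. In other words, $\CC(\Delta_1)$ is algebraically closed in $\CC(D_1)$.

The residue of $\alpha$ along $\Delta_1$ is a nontrivial square class in $\CC(\Delta_1)$, and it thus remains nontrivial in $\CC(D_1)$. Since the multiplicity is one, its image is the residue of $\varphi^*\alpha$ along $D_1$. But $\varphi^*\alpha = 0$, because a conic has a point over its own function field. This is a contradiction.
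\end{proof}

\subsection{Pluricanonical Forms with Small Poles}

\begin{prop}\label{prop:model}
There are an integer $N \ge 1$ and an alteration $M_0 \to Y$ with the following property. For every alteration $M \to M_0$ there are a commutative diagram
\begin{center}
\begin{tikzcd}
V \arrow[r, "e"] \arrow[d, "\rho"'] & X \arrow[d, dashed, "\varphi"] \\
M \arrow[r] & Y
\end{tikzcd}
\end{center}
with $e$ an alteration, an effective divisor $T$ on $V$, and a subbundle $\cE \subset e^*\Omega_X^1$ which generically equals the pullback of $\Omega_Y^1$, such that:
\begin{enumerate}
\item the generic identification extends to a morphism $\cE \to \rho^*\Omega_M^1$;
\item the natural map $\cO_M \to R\rho_*\cO_V(T)$ is an isomorphism;
\item every $\sigma \in H^0(Y, m(NK_Y + \Delta))$, viewed as a rational pluricanonical form, pulls back to a regular section of $((\det \cE)(T))^{\otimes mN}$.
\end{enumerate}
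\end{prop}

\begin{proof}
\emph{Step 1: a family of nodal curves.}
The stack of stable maps is proper. Hence there is an alteration $M_0 \to Y$ over which the fibers of $X^\circ \to Y^\circ$ extend to a family of limit curves. We may assume that the singular fibers lie over a simple normal crossing divisor. Near a node, the family has an analytic equation $uv = t$, where $t$ is a monomial in local equations of this divisor. After a Kawamata covering \cite[Theorem~17]{Kaw81}, each $t$ is locally a fourth power $\tau^4$.

The degrees of the two sides of a node are locally constant on the locus of nodes. So the balanced nodes form an open and closed part of this locus. Along this part, blow up the ideal $(u,v,\tau^2)$, which is independent of the local choices. This replaces each balanced node by a copy of $\PP^1$, contracted in $X$, with two nodes of the form $u'v' = \tau^2$.

Write $\cC_0 \to M_0$ for the resulting family of nodal curves, and $e_0 : \cC_0 \to X$ for its map to $X$. At every node the smoothing parameter is a square. Each fiber has a distinguished component, its \emph{core}, which is either the central component or the inserted one.

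\emph{Step 2: the divisor.}
Let $q$ be a node of a fiber of $\cC_0$. Call the side of $q$ containing the core the near side, and the other the far side. Choose an equation $uv = t$ such that, in the fiber, $u$ vanishes on the far side. In a neighborhood of the fiber, define a Cartier divisor $T_q$ by the equation $u$ near $q$, by $t$ along the rest of the far side, and by $1$ along the rest of the near side.

By Lemma~\ref{lem:tree}, the far side of a node remains the far side in nearby fibers where that node persists. So the local divisors $\sum_q T_q$ glue to an effective Cartier divisor $T_0$ on $\cC_0$. Its support is the union of the fiber components other than the cores.

Root the dual tree of a fiber $C$ at the core. The line bundle $J = \cO(T_0)|_C$ has degree equal to the number of children on the core. On any other component its degree is the number of children minus one. Let $\Gamma$ be a childless component other than the core, attached at $q$ to the rest $C'$ of the curve. The sequence
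\[ 0 \to J|_{C'}(-q) \to J \to \cO_\Gamma(-1) \to 0 \]
shows that $J$ and $J|_{C'}(-q)$ have the same cohomology. The degrees of the latter follow the same rule on $C'$. Repeating this, we end with the trivial bundle on the core. Hence
\begin{equation}\label{eq:fiber}
h^0(C,J) = 1, \qquad h^1(C,J) = 0.
\end{equation}
The canonical section of $\cO(T_0)$ is nonzero on the core, so it spans $H^0(C,J)$.

By Proposition~\ref{prop:center}, the set $e_0^{-1}(D)$ is contained in $T_0 \cup e_0^{-1}(\Sigma)$. The Nullstellensatz gives an integer $N \ge 1$ with
\begin{equation}\label{eq:null}
\big(\cI_\Sigma \cdot \cO_{\cC_0}(-T_0)\big)^N \subset \cO_{\cC_0}(-e_0^*D).
\end{equation}

\emph{Step 3: base change.}
Given $M$, put $\cC = \cC_0 \times_{M_0} M$. Its singularities have equations $uv = \tau^2$, where $\tau$ now denotes a nonzero local function on $M$. They are total spaces of deformations of surface singularities of type $A$ over smooth bases, hence rational \cite{Elk78}. Let $V \to \cC$ be a resolution on which $\cI_\Sigma \cdot \cO_V = \cO_V(-R)$ is invertible, and let $T$ be the pullback of $T_0$. Then (2) follows from \eqref{eq:fiber}, by cohomology and base change and the projection formula.

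The morphism $s$ makes $(e^*L)(R)$ a line subbundle of $e^*\Omega_X^k$. Since $\dim X = k+1$, it is the determinant of a subbundle $\cE \subset e^*\Omega_X^1$ of rank $k$. Generically, $\cE$ is the pullback of $\Omega_Y^1$. A section $\sigma$ as in (3) gives a section of $L^{\otimes mN}(mD)$ on the domain of $\varphi$, hence on $X$. By \eqref{eq:null} we have $e^*D \le N(R+T)$, which proves (3).

It suffices to check (1) at general points of divisors of $V$. Over a point where $\cC \to M$ is smooth, it holds because the pullback of $\Omega_M^1$ is a subbundle of $\Omega_{\cC}^1$. Over a node $uv = \tau^2$, we may assume that $v/u$ is holomorphic at our point of $V$. Then so is its square root $\tau/u$, and
\[ dv = -(v/u)\,du + 2(\tau/u)\,d\tau. \]
So the image in $\Omega_V^1$ of a local section of $e^*\Omega_X^1$ has the form $a\,du + \sum b_i\,dz_i$, where the $z_i$ are coordinates on $M$ and $a$, $b_i$ are holomorphic. The forms $du, dz_1, \dots, dz_k$ are generically independent, so $a = 0$ for a section of $\cE$. This proves (1).
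\end{proof}

\begin{remark}\label{rem:birational}
Proposition~\ref{prop:model} also holds when $\varphi$ is birational and $\Delta = 0$. Take for $M_0$ a common resolution of $X$ and $Y$, and put $N = 1$, $V = M$, $T = 0$ and $\cE = e^*\Omega_X^1$. The remaining arguments therefore cover this case too.
\end{remark}

\section{Application to the Iitaka Fibration}\label{sec:iitaka}

We keep the notation of \S\ref{sec:conics} and assume that $\kappa(Y) \ge 0$. Holomorphic $1$-forms on $X$ come from $Y$, as do morphisms to abelian varieties, and we use the same symbols on both.

The divisors $K_Y + \Delta$ and $NK_Y + \Delta$ are $\QQ$-linearly equivalent to effective divisors with the same support. So they have the same Iitaka fibration $Y \rat S$. Resolve it by a birational morphism $\nu : Y' \to Y$ from a smooth projective variety. Let $\Phi \subset Y'$ be a very general fiber, with induced map $\iota : \Phi \to Y$. The map $Y' \to S$ is also the Iitaka fibration of $K_{Y'} + \nu^*\Delta$, so $\kappa(\Phi, K_\Phi + \iota^*\Delta) = 0$. Both summands have effective multiples, and hence
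\begin{equation}\label{eq:kappa}
\kappa(\Phi) = 0, \qquad \kappa(\Phi, \iota^*\Delta) = 0.
\end{equation}
The Albanese map of a variety of Kodaira dimension zero is surjective \cite[Theorem~1]{Kaw81}. So the image of $\Phi$ in $\Alb(Y)$ is a translate of an abelian subvariety
\[ A_0 \subset \Alb(Y), \]
which by rigidity does not depend on $\Phi$. This section gives lower bounds for $A_0$.

\subsection{Forms Without Zeros}

The following lemma is a case of the degeneration of a spectral sequence studied by Green and Lazarsfeld \cite[\S3]{GL87}. We include a proof.

\begin{lemma}\label{lem:formal}
Let $M$ be a smooth projective variety of dimension $k$, let $\omega \in H^0(M,\Omega_M^1)$, and let $\beta \in H^0(M,\Omega_M^k)$. If the class of $\beta$ in $\HH^k(M,(\Omega_M^\bullet, \omega\wedge))$ is zero, then $\beta \in \omega \wedge H^0(M,\Omega_M^{k-1})$.
\end{lemma}

\begin{proof}
Let $\gamma \in H^0(M,\Omega_M^k)$ be orthogonal to $\omega \wedge H^0(M,\Omega_M^{k-1})$. It suffices to show that $\int \beta \wedge \bar\gamma = 0$.

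Put $\gamma_0 = \bar\gamma$. The closed form $\omega \wedge \gamma_0$ is $\dbar$-exact by Serre duality. By the $\partial\dbar$-lemma it equals $\dbar\gamma_1$, with $\gamma_1$ a $\partial$-exact form of type $(1,k-1)$. Inductively, $\omega \wedge \gamma_j$ is $\partial$-exact and $\dbar$-closed, so it equals $\dbar\gamma_{j+1}$ with $\gamma_{j+1}$ a $\partial$-exact form of type $(j+1,k-j-1)$. The sum $\Gamma = \sum \gamma_j$ satisfies $\dbar\Gamma = \omega \wedge \Gamma$.

By hypothesis, $\beta = \dbar U + \omega \wedge U$ for a smooth form $U$ of degree $k-1$. Then $\beta \wedge \bar\gamma = \beta \wedge \Gamma = \dbar(U \wedge \Gamma)$, which has integral zero.
\end{proof}

\begin{defn}
Let $W \to Y$ be an alteration. A rational $k$-form $\beta$ on $W$ is \emph{admissible} if there are $m \ge 1$, finitely many $\sigma_i \in H^0(Y, m(NK_Y+\Delta))$, and a constant $c$, such that $|\beta|^{mN} \le c \max_i |\sigma_i|$ on a dense Zariski open subset. Here the $\sigma_i$ are pulled back as rational pluricanonical forms.
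\end{defn}

Suppose that $M$ dominates both $W$ and $M_0$ over $Y$. By Proposition~\ref{prop:model}(3), an admissible form pulls back to a locally bounded, hence regular, section of $(\det\cE)(T)$. By parts (1) and (2), it is then holomorphic on $M$.

\begin{lemma}\label{lem:divide}
Suppose that $\omega \in H^0(Y,\Omega_Y^1)$ has no zeros on $X$. Then every admissible form on $W$ lies in $\omega \wedge H^0(W,\Omega_W^{k-1})$.
\end{lemma}

\begin{proof}
Let $\beta$ be admissible and choose $M$ as above. The form $\omega$ is a nowhere vanishing section of $\cE$. So the source of the morphism of Koszul complexes
\[ \big((\textstyle\bigwedge^\bullet \cE)(T),\, \omega\wedge\big) \longrightarrow \big((\rho^*\Omega_M^\bullet)(T),\, \omega\wedge\big) \]
is exact. Since $\beta$ is a section of its top term, the class of $\beta$ in $\HH^k$ of the target is zero. By Proposition~\ref{prop:model}(2) and the projection formula, that group is $\HH^k(M,(\Omega_M^\bullet,\omega\wedge))$. Lemma~\ref{lem:formal} gives $\beta = \omega \wedge u$ with $u$ holomorphic on $M$. Now take the trace along $M \to W$, which preserves holomorphic forms, and divide by the degree.
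\end{proof}

The next proof uses the closedness of holomorphic forms on a branched cover, as in Bogomolov's version of the Castelnuovo--de Franchis lemma.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $\omega$ restricts to zero on the general fiber of $Y \rat S$ and has no zeros on $X$. Then $\dim S > 0$. Choose nonzero $\sigma_0, \dots, \sigma_r \in H^0(Y, m(NK_Y+\Delta))$ whose ratios generate $\CC(S)$. Choose an alteration $W \to Y$ carrying a rational $k$-form $\beta_0$ and rational functions $w_0 = 1, w_1, \dots, w_r$ with
\[ \beta_0^{mN} = \sigma_0, \qquad w_i^{2mN} = \sigma_i/\sigma_0, \]
and such that $[w_0 : \dots : w_r] : W \to \PP^r$ is a morphism. By assumption, $\omega$ is a $\CC(W)$-linear combination of the $dw_i$.

Let $a$ be a general cubic form on $\PP^r$. It cuts out a nonempty smooth divisor on $W$. So the cyclic triple cover $W' \to W$ given by $z^3 = a(w_0, \dots, w_r)$ is smooth and connected. The function $|z|$ is bounded by a constant times $\max |w_i|$, and therefore $\beta = z^2\beta_0$ is admissible. By Lemma~\ref{lem:divide},
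\[ \beta = \omega \wedge u \quad \text{for some } u \in H^0(W', \Omega_{W'}^{k-1}). \]
The deck transformation $z \mapsto \zeta z$ multiplies $\beta$ by $\zeta^2$ and fixes $\omega$. After projecting to an eigenspace, we may assume that it multiplies $u$ by $\zeta^2$.

Near the ramification divisor of $W' \to W$, choose coordinates $x, y_2, \dots, y_k$ in which the deck transformation is $x \mapsto \zeta x$. The coefficients of the terms of $u$ involving $dx$ are divisible by $x$, and the other coefficients are divisible by $x^2$. Each function $w_i/z$ has at most a simple pole along this divisor, and no other poles. Hence $(w_i/z)u$ is holomorphic.

Both $u$ and $(w_i/z)u$ are therefore closed, so $d(w_i/z) \wedge u = 0$ for all $i \ge 0$. Since $w_0 = 1$, this gives $dw_i \wedge u = 0$ for all $i$. Then $\beta = \omega \wedge u = 0$, a contradiction.

For the last assertion, the span of $g$ pointwise linearly independent forms injects into $H^0(A_0,\Omega_{A_0}^1)$ by what we have just proved. Thus $g \le \dim A_0 \le \dim\Phi = k - \kappa(Y, K_Y+\Delta)$.
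\end{proof}

\subsection{Morphisms Smooth in Codimension One}

For Theorem~\ref{thm:B}, we combine Proposition~\ref{prop:model} with the method of iterated Kodaira--Spencer maps of Viehweg and Zuo \cite{VZ01}.

\begin{prop}\label{prop:codim}
Let $f : X \to A$ be a surjective morphism to an abelian variety which is smooth over the complement of a closed subset of codimension at least two. Then $A_0 \to A$ is surjective.
\end{prop}

\begin{proof}
Suppose not. Let $w$ be a nonconstant rational function on the quotient of $A$ by the image of $A_0$. It is constant on the general fibers of $Y \rat S$. So $w = \sigma_1/\sigma_0$ for some $\sigma_i \in H^0(Y, m(NK_Y+\Delta))$. Choose an alteration $M \to M_0$ carrying rational $k$-forms $\beta_i$ with $\beta_i^{mN} = \sigma_i$. These forms are admissible.

Let $h : M \to A$ be the induced map, and put $l = k - \dim A$. After blowing up $M$, we may assume that $h$ is smooth over the complement $A^\circ$ of a divisor $\Theta$ whose preimage has simple normal crossings. There is an open set $A^\flat \supset A^\circ$, with complement of codimension at least two, over which $f$ and $\Theta$ are smooth and $h$ is log smooth. We work over $A^\flat$.

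Here $\Omega_A^1$ pulls back to a subbundle of $\cE$, with quotient $\cQ$ of rank $l$. Proposition~\ref{prop:model}(1) and (2) give morphisms
\[ R^q(h\rho)_*\big((\textstyle\bigwedge^p\cQ)(T)\big) \longrightarrow E^{p,q} := R^qh_*\Omega^p_{M/A}(\log), \qquad p+q = l. \]
For an invariant vector field $v$ on $A$, the extension of $\cQ$ by $\Omega_A^1$ defines connecting maps of bidegree $(-1,1)$ on the left. Over $A^\circ$, they are compatible with the Higgs field $\theta_v$ of the variation of Hodge structure $R^lh_*\CC$.

Dividing $\beta_i$ by an invariant volume form on $A$ gives a section $b_i$ of $E^{l,0}$ that comes from the left-hand side. Therefore every iterate $\theta_{v_1}\cdots\theta_{v_j}b_i$ extends to a section of $E^{l-j,j}$ on $A^\flat$. On a disc transverse to $\Theta$, with coordinate $t$, the Hodge norm of such a section is at most a power of $|\log|t||$ near $t = 0$. This follows from semistable reduction, the description of the canonical extension in \cite{Ste76}, and the norm estimates of \cite{Sch73}.

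Let $u$ be a nonzero iterate of $b_i$ of maximal length, so that $\theta_v u = 0$ for all $v$. By Griffiths' curvature formula (see \cite[\S7]{Sch73}), the function $\log\|u\|$ is plurisubharmonic on $A^\circ$, and
\[ \partial_v\dbar_{\bar v}\|u\|^2 = \|\nabla_v u\|^2 + \|\theta_v^*u\|^2, \]
where $\nabla$ is the Chern connection. By the growth bound and the maximum principle on transverse discs, $\log\|u\|$ is locally bounded above along $\Theta \cap A^\flat$. It thus extends plurisubharmonically to $A^\flat$, and then to $A$. So it is constant, and $\theta_v^*u = 0$ for all $v$. If $u = \theta_v u'$, this forces $u = 0$. Hence $u = b_i$, and $\|b_i\|$ is a nonzero constant.

On $E^{l,0}$ the Hodge norm is the fiberwise $L^2$-norm, so $\|b_1\| = |w|^{1/(mN)}\|b_0\|$. This contradicts the choice of $w$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

Assume now that $Y$ admits a good minimal model. Let $A_1 \subset \Alb(Y)$ be the abelian subvariety whose translates are the images of the general fibers of the Iitaka fibration of $K_Y$. We use the following consequence of \cite[Theorem~3.1]{Chu24}; see also \cite[Theorem~1.1]{HWZ24}.

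\begin{thm}[Church]\label{thm:church}
The variety $Y$ is birational to a smooth projective variety $Z_1 \times^{G_1} P$, where $P$ is an abelian variety of dimension $\dim A_1$ and $G_1 \subset P$ is a finite subgroup.
\end{thm}

We replace $Y$ by this model, and define $\Delta$ and $A_0$ using it. The group $P$ acts on $Y$. The induced homomorphism $P \to \Alb(Y)$ has finite kernel, because $Y$ maps equivariantly to $P/G_1$. An abelian variety has no nontrivial linear representations, so $P$ fixes all pluricanonical forms and preserves the Iitaka fibers of $K_Y$. By dimension, the image of $P$ is $A_1$.

The Iitaka fibration of $K_Y$ factors through that of $K_Y + \Delta$, so $A_0 \subset A_1$. Let $P_0 \subset P$ be the identity component of the preimage of $A_0$. Then $P_0 \to A_0$ is an isogeny.

\subsection{Invariance of the Ramification Divisor}

\begin{lemma}\label{lem:invariant}
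The divisor $\Delta$ is invariant under $P_0$.
\end{lemma}

\begin{proof}
The morphism $\lambda : P \to \Pic^0(Y)$ given by $\lambda(a) = \cO_Y(a^*\Delta - \Delta)$ preserves origins, so it is a homomorphism. Hence $a^*\Delta + (-a)^*\Delta \sim 2\Delta$. For general $a$, none of these divisors contains $\iota(\Phi)$. By \eqref{eq:kappa}, we then have an equality of divisors
\[ \iota^*a^*\Delta + \iota^*(-a)^*\Delta = 2\iota^*\Delta. \]
So $\iota^*\lambda(a)$ takes finitely many values on a dense open subset of $P$, and $\iota^* \circ \lambda = 0$. Since $\Phi$ maps onto a translate of $A_0$, the map $\Pic^0(A_0) \to \Pic^0(\Phi)$ has finite kernel. It follows that $\lambda(a) \in \Pic^0(\Alb(Y))$ restricts trivially to $A_0$ for every $a \in P$.

Take $y \notin \Delta$, and let $o : P_0 \to Y$ be its orbit map. The orbit maps to a translate of $A_0$, so $o^*\lambda(a)$ is trivial for all $a \in P_0$. This says that the line bundle $\cO(o^*\Delta)$ is translation invariant. The effective divisor $o^*\Delta$ is therefore numerically trivial, hence zero. Thus the orbit of $y$ misses $\Delta$.
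\end{proof}

\subsection{Splitting the Conic Bundle}

\begin{prop}\label{prop:split}
Let $f : X \to A$ be a morphism to an abelian variety, and let $A_f \subset A$ be the image of $A_0$. Let $A \to B$ be a quotient with connected kernel such that $A_f \to B$ is an isogeny. Then conclusions \textup{(1)--(3)} of Theorem~\ref{thm:A} hold for some isogeny $B' \to B$.
\end{prop}

\begin{proof}
Choose an abelian subvariety $B' \subset P_0$ mapping isogenously onto $A_f$, and hence onto $B$. Let $G = \ker(B' \to B)$. The map $Y \to B$ is $B'$-equivariant, so it is smooth and $Y = Z \times^G B'$, where $Z$ is the fiber over the origin. Together with Lemma~\ref{lem:invariant}, this proves (1). All three conclusions survive when $B'$ is replaced by an isogenous cover. If $X \rat Y$ is birational, we are done.

For (2), put $U = Y \setminus \Delta$ and $U_0 = U \cap Z$. By purity, $\alpha$ extends to $U$. By the Kummer sequence, it lifts to a class $\xi \in H^2(U,\ZZ/2)$. We have $U \times_B B' = U_0 \times B'$. The second cohomology of this product with $\ZZ/2$ coefficients is
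\[ H^2(U_0) \oplus \big(H^1(U_0) \otimes H^1(B')\big) \oplus \big(H^0(U_0) \otimes H^2(B')\big). \]
Multiplication by $2$ on $B'$ kills the last two summands. After composing the isogeny with it, the pullback of $\alpha$ to $U_0 \times B'$ comes from a class $\alpha_0$ on $U_0$.

Restricting to $U_0 \times \{b\}$ for general $b$ shows that $\alpha_0$ is the class of the conic bundle $F \rat Z$, where $F$ is the corresponding fiber of $X \to B$. Thus $X \times_B B'$ and $F \times B'$ have generic conics with the same Brauer class over each component of $Z \times B'$. A conic is determined by its Brauer class, so (2) follows.

For (3), consider the generic fiber $Y_\eta$ of $Y \to Z/G$, which lies in $U$. It is a torsor under an abelian variety over a field, so its \'etale cohomology with finite coefficients is the cohomology of its \'etale fundamental group. Hence $\xi|_{Y_\eta}$ comes from a class in $H^2(\Gamma,\ZZ/2)$, for a finite quotient $\Gamma$ of that group. Shrink $U$ to a $B'$-invariant dense open subset over which the corresponding cover extends to a connected \'etale $\Gamma$-cover $\widetilde U \to U$.

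The regular representation twisted by this class gives an action of $\Gamma$ on some $\PP^n$. The Severi--Brauer scheme
\[ \cP = (\PP^n \times \widetilde U)/\Gamma \longrightarrow U \]
has class $\alpha$ at the generic point. After a further isogeny, the action of $B'$ lifts to $\widetilde U$. It commutes with $\Gamma$ because $B'$ is connected, so it lifts to $\cP$. Therefore $\cP = \cP_0 \times^G B'$, where $\cP_0$ is the fiber over $0 \in B$.

The generic fibers of $X$ and $\cP$ over $Y$ have the same Brauer class, so each is split by the function field of the other. Their product over $Y$ is thus birational both to $X \times \PP^n$ and to $\cP \times \PP^1$. This proves (3), with $Z'$ a $G$-equivariant smooth projective compactification of $\cP_0 \times \PP^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:C} and Remark~\ref{rem:birational}, the span of $\omega_1, \dots, \omega_g$ injects into $H^0(A_f,\Omega_{A_f}^1)$. So $\dim A_f \ge g$. Let $B$ be the quotient of $A$ by an abelian subvariety complementary to $A_f$, and apply Proposition~\ref{prop:split}.
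\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:codim} gives $A_f = A$. Apply Proposition~\ref{prop:split} with $B = A$.
\end{proof}

\section{Two Examples}\label{sec:examples}

The first example shows that the factor $\PP^n$ in Theorem~\ref{thm:A}(3) is needed.

\begin{example}\label{ex:brauer}
Let $(B,\theta)$ be a principally polarized abelian surface with $\NS(B) = \ZZ\theta$. Then $B$ is simple and $\Br(B)[2] = H^2(B,\ZZ/2)/\langle\theta\rangle$. In a suitable basis of $H^1(B,\ZZ)$ we have $\theta = e_1 \wedge e_2 + e_3 \wedge e_4$. Put
\[ \xi = e_1 \wedge e_2 + e_1 \wedge e_3 + e_4 \wedge e_2, \]
and let $\alpha \in \Br(B)[2]$ be its image. The two lifts $\xi$ and $\xi + \theta$ of $\alpha$ have odd Pfaffian. So both are nondegenerate alternating forms on $H_1(B,\ZZ/2)$.

By the period--index theorem for surfaces \cite{dJ04}, $\alpha$ is the class of a quaternion algebra over $\CC(B)$. A maximal order in it is locally free, since $B$ is a smooth surface, and it is Azumaya, since $\alpha$ is unramified. We obtain a smooth projective $\PP^1$-fibration $X \to B$ with class $\alpha$. The threefold $X$ has two pointwise linearly independent $1$-forms.

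Suppose that $X$ is birational to $X' = Z \times^G B'$, with $Z$ smooth and projective and $\dim B' > 0$. The homomorphism $B' \to \Alb(X') = B$ has finite kernel, so it is an isogeny. The equivariant map $X' \to B$ is then a flat $\PP^1$-bundle whose monodromy group is a finite abelian subgroup of $\mathrm{PGL}_2(\CC)$. This group is cyclic or $(\ZZ/2)^2$. The obstruction to lifting the monodromy to $\mathrm{SL}_2(\CC)$ is the commutator pairing on $H_1(B,\ZZ/2)$, which therefore has rank at most two. But this obstruction is a lift of $\alpha$, a contradiction.
\end{example}

The second example shows that Theorem~\ref{thm:C} depends on the projectivity of $X$.

\begin{example}\label{ex:moishezon}
Let $Y = E_1 \times E_2$ be a product of elliptic curves. On each $E_i$, choose a line bundle $\eta_i$ of order two, an ample line bundle $L_i$, and a section $f_i$ of $L_i^{\otimes 2}$ with simple zeros. Consider the conic bundle
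\[ y_0^2 - y_1^2 = f_1f_2\,y_2^2 \]
in the bundle of lines in $\cO_Y \oplus (\eta_1 \boxtimes \eta_2) \oplus (L_1 \boxtimes L_2)^{-1}$. Along each component of $\{f_1f_2 = 0\}$, its residue is the restriction of $\eta_1 \boxtimes \eta_2$, which is nontrivial. So $\Delta = \{f_1f_2 = 0\}$, and $K_Y + \Delta$ is ample.

The total space is singular only over the nodes of $\Delta$. There it has the analytic equation $uv = x_1x_2$, where $x_i$ is a flat coordinate on $E_i$. Choosing a small resolution at each of these points gives a smooth Moishezon threefold $X$. Each exceptional curve is covered by two charts, with coordinates $(x_1, u/x_1, v)$ and $(x_2, v/x_2, u)$. The form $dx_1 + dx_2$ has no zeros in either chart. Elsewhere on $X$, at least one of $x_1, x_2$ is a local coordinate on which the other does not depend, so there are no further zeros. Thus $X$ has a nowhere vanishing $1$-form, although $\kappa(Y, K_Y + \Delta) = \dim Y$. By Theorem~\ref{thm:C}, no smooth projective model of $X$ has one.
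\end{example}

\end{document}
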